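\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\CP}{{\mathbb{CP}}}
\newcommand{\Sp}{{\mathbb S}}
\newcommand{\di}{{\mathrm d}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Ind}{\operatorname{Ind}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{On the undecidability of the fixed point property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
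Which closed manifolds have the fixed point property? We prove that no algorithm answers this question, even for simply-connected smooth manifolds of one fixed dimension, a class in which the homeomorphism problem is decidable. We also determine all the ways in which the property can behave on the products of powers of finitely many manifolds: the only constraint is that it passes from a product to its factors. Both results come from one construction, in which a Diophantine equation is written as an algebraic form in the differential of a Sullivan algebra over a rigid base.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A space has the \emph{fixed point property} if each of its continuous self-maps has a fixed point. Recognizing such spaces is an old problem, and its history consists largely of counterexamples \cite{Bing}, \cite{BrownSurvey}. Among compact polyhedra, the property is \emph{not a homotopy invariant} \cite{Lopez}. It does not force an \emph{odd Euler characteristic}, even in dimension two \cite{Sad}. And \emph{Kuratowski's problem} of 1930, which asks whether it is preserved by products \cite{Kur}, has a negative answer \cite{Lopez}, \cite{Bredon}, \cite{Husseini}.

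Closed simply-connected manifolds are the natural place to hope for a criterion. By the theorems of Lefschetz and Wecken, such a manifold of dimension at least three has the fixed point property if and only if no self-map has Lefschetz number zero \cite{BrownBook}. Their homotopy groups are computable \cite{EHBrown}, and in dimensions at least five one can decide whether two of them are homeomorphic \cite{NW}. We therefore consider the recognition problem in its algorithmic form, together with the general form of Kuratowski's problem.

\begin{question}[Recognition of the fixed point property]\label{question}
Is there an algorithm that decides whether a closed simply-connected manifold has the fixed point property? If the answer is known for some products of given manifolds, what follows for their other products?
\end{question}

We know of no published result on the first part. On the second, the closest work is that of Bredon \cite{Bredon} and Husseini \cite{Husseini}. Bredon found two polyhedra with no self-map of Lefschetz number zero whose product lacks the property, and Husseini found two closed manifolds of this kind. In the positive direction there are product theorems under special hypotheses \cite{Fadell}, and all the powers of $\CP^2$ have the property \cite{KS}.

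Our approach comes from the work of Costoya and Viruel on the realizability of group actions \cite{CV}. They write algebraic forms into the differential of a Sullivan algebra, on top of a rigid part modelled on an example of Arkowitz and Lupton \cite{AL}. The rigid part prevents rescaling, so that self-equivalences become linear substitutions preserving the forms. We apply this scheme to the maps that are \emph{not} equivalences, and these turn out to be governed by the \emph{zeros} of the forms. In Section \ref{forms} we attach to a polynomial $D$ a manifold that has degenerate self-maps of a certain type exactly when $D$ has an integer zero, Theorem \ref{thm:Y}. In Section \ref{products} we add sphere bundles, twisted by diagonal forms modulo primes, so that only those maps can lead to a vanishing Lefschetz number, Theorem \ref{thm:general}. In Section \ref{decision} we check that the construction is effective. The outcome is the following.

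\begin{theorem}\label{main}
There is an integer $N$ such that no algorithm decides, given a finite simplicial complex homeomorphic to a closed simply-connected smooth $N$-manifold, whether it has the fixed point property.
\end{theorem}

Let $\N=\{0,1,2,\dots\}$, and call $U\subset\N^r$ an \emph{upper set} if $U+\N^r\subset U$.

\begin{theorem}\label{patterns}
For $U\subset\N^r$ the following are equivalent.
\begin{enumerate}
\item There are closed simply-connected smooth manifolds $M_1,\dots,M_r$ such that $M_1^{k_1}\times\dots\times M_r^{k_r}$ fails to have the fixed point property exactly when $(k_1,\dots,k_r)\in U$.
\item $U$ is an upper set and $0\notin U$.
\end{enumerate}
\end{theorem}

In these terms, Husseini's theorem says that some $U\subset\N^2$ containing $(1,1)$ but neither $(1,0)$ nor $(0,1)$ occurs, and \cite[Question 2]{KS} concerns the single set $\{k\geq2\}\subset\N$.

Three further ideas are borrowed. Playing congruences at different primes against each other in a product is the idea of Bredon \cite{Bredon}. Manifolds with rigid Sullivan models, and their connected sums, were studied by Crowley and L\"oh \cite{CL}. Hilbert's tenth problem was encoded in extension problems in \cite{CKMVW}, and through characteristic classes in \cite{MW}. What has to be added here is control of the Lefschetz number of \emph{every} self-map of a closed manifold, and of all the products.

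\medskip
From now on manifolds are closed, smooth, oriented and simply-connected. Cohomology is rational unless stated otherwise, $[X]$ is the cohomological fundamental class of $X$, and $L$ is the Lefschetz number.

\section{Diophantine equations as algebraic forms over a rigid base}\label{forms}

We refer to \cite{FHT} for rational homotopy theory. We use the theorem of Barge and Sullivan in the following form: a simply-connected Sullivan algebra of finite type whose cohomology satisfies Poincar\'e duality in a dimension $\geq5$ not divisible by $4$ is a model of a manifold \cite{Barge}, \cite[Theorem 13.2]{Su}.

For a finite-dimensional connected graded commutative algebra $A$, put $\Ind A=A^+/(A^+)^2$, and let $\gr A$ be the graded algebra associated to the powers of $A^+$. It is generated by $\Ind A$, and $\gr$ commutes with tensor products. An endomorphism $\varphi$ satisfies $L(\varphi)=L(\gr\varphi)$, and $\gr\varphi$ is determined by the \emph{linear part} $\Ind\varphi$. The rules we need for computing traces are in Lemma \ref{traces}.

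We begin with the rigid part. It is a variant of \cite[Example 5.1]{AL} (see also \cite{CMV}), modified so that the formal dimension is twice an odd number.

\begin{definition}
For an even integer $h\geq2$, let $\mathcal R_h=(\Lambda(x_1,x_2,y_1,y_2,y_3,z),\di)$, where
\begin{alignat*}{2}
&|x_1|=14,\ |x_2|=34,\qquad& \di x_1&=\di x_2=0,\\
&|y_1|=75,& \di y_1&=x_1^3x_2,\\
&|y_2|=95,& \di y_2&=x_1^2x_2^2,\\
&|y_3|=115,& \di y_3&=x_1x_2^3,\\
&|z|=238h-1,& \di z&=\big(x_1^{17(h-1)}+x_2^{7(h-1)}\big)\omega+x_1^{17h}+x_2^{7h}.
\end{alignat*}
Here $\omega=(x_2y_1-x_1y_2)(x_2y_2-x_1y_3)=x_2^2y_1y_2-x_1x_2y_1y_3+x_1^2y_2y_3$ is a cocycle of degree $238$. We put $l=119(h+1)$, which is an odd multiple of $7$.
\end{definition}

\begin{lemma}\label{rigid}
The algebra $\mathcal R_h$ is the minimal model of a $2l$-manifold $R_0$ with $\chi(R_0)=0$. For every endomorphism $\psi$ of $\mathcal R_h$, the map $H(\psi)$ is either unipotent or zero in positive degrees.
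\end{lemma}

\begin{proof}
The ring $\Q[x_1,x_2]/(x_1^3x_2,\,x_1^{17h}+x_2^{7h})$ is finite-dimensional. By \cite[\S32]{FHT}, $\mathcal R_h$ is therefore elliptic and satisfies Poincar\'e duality in dimension
$$75+95+115+(238h-1)-13-33=2l.$$
Its Euler characteristic is zero, since it has more odd than even generators. This gives $R_0$.

For degree reasons, $\psi(x_1)=\lambda x_1$, $\psi(x_2)=\mu x_2$, each $\psi(y_i)$ is a scalar multiple of $y_i$, and $\psi(z)=cz+w$ with $w$ not involving $z$. Compatibility with $\di$ gives $\psi(y_i)=\lambda^{4-i}\mu^iy_i$. Moreover $\psi(\di z)-c\,\di z=\di w$ lies in the ideal $(x_1x_2)$. Comparing coefficients modulo that ideal, we get
$$c=\lambda^{17h}=\mu^{7h}=\lambda^{17(h-1)+5}\mu^5=\lambda^5\mu^{7(h-1)+5}.$$

If $c\neq0$, then $\lambda^{12}=\mu^5$ and $\mu^2=\lambda^5$. Hence $\lambda^{24}=\lambda^{25}$, so $\lambda=\mu=c=1$ and $(\psi-1)^2=0$.

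If $c=0$, then $\psi$ kills the $x_i$ and the $y_i$. Write a cocycle of positive degree as $w_0+w_1z$, with $w_0,w_1$ not involving $z$. Since $\di z\notin(x_1x_2)$, the element $w_1$ is not a non-zero constant. So $\psi$ kills the cocycle.
\end{proof}

Let $R=R_0\#\CP^l$, and let $e$ be the generator of $H^2(R;\Z)$ that comes from $\CP^l$.

\begin{lemma}\label{switch}
For a self-map $f$ of $R$, either $f^*e=e$ and $L(f)=l-1$, or $\Ind f^*=0$.
\end{lemma}

\begin{proof}
Let $R_0^\circ$ be $R_0$ minus an open disc. It has a Sullivan model obtained from $\mathcal R_h$ by adding generators of degree at least $2l-1>|z|$. Hence a Sullivan representative of $R_0^\circ\subset R\xrightarrow{f}R\to R_0$ takes values in $\mathcal R_h$, and defines an endomorphism $\psi$ with
$$f^*\alpha\in H(\psi)\alpha+H^j(\CP^l)\qquad\text{for }\alpha\in H^j(R_0),\ 0<j<2l.$$
Since $\chi(R_0)=0$, the class $[R_0]$ is a product of two classes of odd degree. Thus $\deg f=\deg\psi\in\{0,1\}$. If $f^*e=\delta e$, then also $\deg f=\delta^l$, so $\delta=\deg f$ because $l$ is odd.

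If $\delta=1$, then $f^*$ is unipotent and $L(f)=\chi(R)=l-1$. If $\delta=0$, then $f^*$ maps $H^+(R)$ into the span of the $e^i$ with $i\geq7$.
\end{proof}

We now introduce the form. Let $D\in\Z[t_1,\dots,t_{s-1}]$ satisfy $D(0)\neq0$. Adding unused variables, we assume that $s\geq3$ is odd. Choose $h$ with $l\geq7\deg D$, and put $\rho=sl$ and $C=(\CP^l)^s$. Let $e_1,\dots,e_s$ be the standard generators of $H^2(C;\Z)$, and write $t\cdot e=\sum t_ie_i$ for $t\in\Z^s$.

\begin{lemma}\label{bundle}
There is a complex vector bundle $W$ of rank $\rho$ over $C$, with $c_1(W)=0$ and $c_\rho(W)\neq0$, such that the form
$$q(v;e_1,\dots,e_s)=\sum_{i=0}^{\rho}c_i(W)\,v^{\rho-i}$$
has the following property: $q(t\cdot e;e)=0$ in $H^*(C)$ for some $t\in\Z^s$ if and only if $D$ has an integer zero.
\end{lemma}

\begin{proof}
For $0\leq j_1,\dots,j_s\leq l$, the class $\prod e_i^{l-j_i}\cdot(t\cdot e)^{j_1+\dots+j_s}$ equals $\prod t_i^{j_i}\,[C]$ times a multinomial coefficient. So there are classes $\eta_i\in H^{2i}(C)$ with
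$$\sum_{i=1}^\rho\eta_i\,(t\cdot e)^{\rho-i}=D(t)^7[C]\qquad\text{for all }t.$$
We have $\eta_1=0$ because $7\deg D<\rho-1$, and $\eta_\rho=D(0)^7[C]\neq0$.

The reduced Chern character formally associated to the Chern classes $\nu\eta_i$ is a polynomial in $\nu$ without constant term. For a sufficiently divisible integer $\nu>0$, it therefore lies in the full lattice $\ch\widetilde K(C)\subset\widetilde H^*(C)$. As $\dim C=2\rho$, we obtain $W$ of rank $\rho$ with $c_i(W)=\nu\eta_i$. Then
$$q(t\cdot e;e)=\big(\nu_0(t_1\cdots t_s)^l+\nu D(t)^7\big)[C],\qquad \nu_0=\rho!/(l!)^s.$$
Doubling $\nu$ if necessary, we may assume that $\nu/\nu_0$ is not a seventh power in $\Q$. Since $7$ divides $l$, the expression can then vanish only if $D(t)=0$. Conversely, it vanishes if $D(t)=0$ and $t_s=0$.
\end{proof}

\begin{definition}\label{defY}
Let $B=R^s$, and pull $W$ back along the collapse map $B\to C$. We denote by $Y\to B$ the bundle of lines in $W$, and by $v$ the first Chern class of the dual of the tautological line bundle.
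\end{definition}

Thus $H^*(Y)=H^*(B)[v]/(q)$, and a Sullivan model of $Y$ is obtained from one of $B$ by adjoining $v$ and an odd generator whose differential is the form $q$.

If $D$ has an integer zero, then $Y\to B$ has a section. Indeed, $q(t\cdot e;e)$ is the Euler class of $W\otimes\mathcal L$, where $c_1(\mathcal L)=t\cdot e$. Since $\dim B=2\rho$, this is the only obstruction to embedding $\mathcal L^{-1}$ in $W$.

The group $H^2(Y^n;\Z)$ is free on the \emph{base classes} $e_{j,i}$ and the \emph{fibre classes} $v_j$, where $1\leq j\leq n$ and $1\leq i\leq s$. We say that a self-map $g$ of $Y^n$ \emph{collapses} $v_j$ if $g^*v_j$ is a linear combination of base classes.

\begin{theorem}\label{thm:Y}
Let $n\geq1$ and let $g$ be a self-map of $Y^n$.
\begin{enumerate}
\item\label{Y1} $g^*$ sends each base class to a base class or to zero.
\item\label{Y2} If $g$ does not collapse $v_j$, then $g^*v_j=v_{j'}$ for some $j'$, and $g^*$ maps $\{e_{j,i}\}_i$ bijectively onto $\{e_{j',i}\}_i$.
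\item\label{Y3} $L(g)\geq1$. If $\deg g\neq0$, then $\deg g=1$ and $L(g)\geq2$.
\item\label{Y4} If $g^*$ permutes the base classes and $\deg g=0$, then $g$ collapses some $v_j$, and $D$ has an integer zero.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) A base class $e$ satisfies $(g^*e)^{l+1}=0$. Restricting to the fibres $\CP^{\rho-1}$, where $\rho-1>l$, we see that $g^*e$ involves no fibre class. It involves at most one base class, since otherwise its $(l+1)$-st power would be non-zero.

Let $R_a,R_b$ be two of the $sn$ factors of $B^n$, possibly equal. The inclusion of $R_b$ lifts to $Y^n$ because $\rho>l$. This gives a map
$$g_{ab}\colon R_b\to Y^n\xrightarrow{g}Y^n\to R_a.$$
By Lemma \ref{switch}, the coefficient of the base class of $R_b$ in the image of the base class of $R_a$ is $0$ or $1$. This proves (1). It also shows that for each $a$ there is at most one $b$ with $\Ind g_{ab}^*\neq0$.

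(2) Restrict the relation $g^*q(v_j;e_j)=0$ to the fibre $(\CP^{\rho-1})^n$. By (1), the restriction of $g^*v_j$ has vanishing $\rho$-th power. So $g^*v_j=\delta v_{j'}+\ell$ for a single $j'$, with $\ell$ a combination of base classes, and $\delta\neq0$ by hypothesis. The expression
$$q(\delta v_{j'}+\ell;g^*e_j)-\delta^\rho q(v_{j'};e_{j'})$$
is a polynomial in $v_{j'}$ of degree less than $\rho$ over $H^*(B^n)$. It vanishes in $H^*(Y^n)$, so all its coefficients vanish. Since $c_1(W)=0$, the coefficient of $v_{j'}^{\rho-1}$ gives $\ell=0$. Since $c_\rho(W)\neq0$, the constant term then gives $\prod_i(g^*e_{j,i})^l=\delta^\rho\prod_ie_{j',i}^l$. By (1), this yields the stated bijection and $\delta^\rho=1$. As $\rho$ is odd, $\delta=1$.

(3) The form $q$ is homogeneous in classes of degree two. Hence $\gr H^*(Y^n)$ is free over $\gr H^*(B^n)$ on the monomials in the $v_j$ with exponents less than $\rho$. The only indecomposables not coming from $B^n$ are the $v_j$, so $\gr g^*$ preserves $\gr H^*(B^n)$ by (1). On each tensor factor $\gr H^*(R_a)$, it is either trivial or equal to a single $\gr g_{ab}^*$ with $g_{ab}^*e=e$. On the quotient $\bigotimes_j\Q[v_j]/(v_j^\rho)$, it sends each $v_j$ to zero or to some $v_{j'}$. By Lemmas \ref{traces} and \ref{switch},
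$$L(g)=(l-1)^{c}\rho^{c'},$$
where $c$ and $c'$ count the cycles of $g^*$ on the base classes and on the fibre classes.

If $\deg g\neq0$, then $g^*$ is injective. So it permutes the base classes and it permutes the fibre classes. Hence it fixes $[Y^n]=\prod e_{j,i}^l\prod v_j^{\rho-1}$, and $c\geq1$.

(4) If no $v_j$ were collapsed, then by (2) the fibre classes would also be permuted, and $\deg g$ would be $1$. So $g^*v_j=\ell$ is an integral combination of base classes for some $j$, and $q(\ell;g^*e_j)=0$ in $H^*(B^n)$. The $g^*e_{j,i}$ are the base classes of $s$ distinct factors $R$ of $B^n$. Restricting to the product of these factors gives $q(t\cdot e;e)=0$ for some $t\in\Z^s$. Since $H^*(C)\to H^*(B)$ is injective, Lemma \ref{bundle} applies.
\end{proof}

\section{Kuratowski's problem for arbitrary products}\label{products}

In this section we fix $D$ as above and an upper set $U\subset\N^r$ with $0\notin U$. The facts about sphere bundles that we need are proved in Section \ref{lemmas}.

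By Dickson's lemma, $U$ has finitely many minimal elements. Let $n\geq1$ bound all their coordinates. Let $\mathcal S$ be the set of tuples $S=(S_1,\dots,S_r)$ of subsets of $\{1,\dots,n\}$ such that $(|S_1|,\dots,|S_r|)\notin U$. It contains $(\emptyset,\dots,\emptyset)$. Choose distinct odd primes $p_S$, $S\in\mathcal S$, and let $\varpi$ be their product.

Construct $Y$ with $l$ larger than every $p_S$, and put $P=Y^n$ and $b=\dim P$. For $1\leq\alpha\leq r$ and $S\in\mathcal S$, let $T_{\alpha,S}$ consist of all the base classes together with the $v_j$, $j\in S_\alpha$. We define a diagonal form and a complex vector bundle over $P$ by
$$q_{\alpha,S}=\sum_{z\in T_{\alpha,S}}z^{p_S-1},\qquad
\xi_{\alpha,S}=\bigoplus_{z\in T_{\alpha,S}}\big(\mathcal L_z^{\otimes p_S}\oplus\mathcal L_z^\perp\big).$$
Here $c_1(\mathcal L_z)=z$, and $\mathcal L_z^\perp$ has complex rank $b$ with $\mathcal L_z\oplus\mathcal L_z^\perp$ trivial.

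Lemma \ref{tie} provides a multiple $\theta>2b$ of $4$ and, for every odd $m'>\theta$, a sphere bundle $\Sp^{m'}\to\Sigma\to\Sp^{m'+\theta}$ whose invariant $\lambda$ has denominator divisible by $\varpi\cdot(b/2)!$. We take $m'$ larger than $nrb$ and than the real rank of each $\bigoplus_S\xi_{\alpha,S}$, and such that $3$ divides
$$N=2m'+\theta.$$
Put $m=m'+\theta-b$, which is odd. Since $N\equiv2\pmod4$, there is an $N$-manifold $Q$ with $H^*(Q)=\Q[u]/(u^4)$ and $|u|=N/3$.

\begin{definition}\label{defM}
For $1\leq\alpha\leq r$ we define three manifolds.
\begin{enumerate}
\item Let $\xi_\alpha$ be the sum of $\bigoplus_S\xi_{\alpha,S}$ and a trivial real bundle, of total real rank $m$. Let $F_\alpha\to P$ be the unit sphere bundle of $\xi_\alpha\oplus\R$, that is, the fibrewise one-point compactification of $\xi_\alpha$.
\item Let $\Delta_\alpha\subset F_\alpha$ be a closed disc of top dimension, disjoint from the section at infinity. Let $E_\alpha\to F_\alpha$ be the pullback of $\Sigma$ along the degree one map $F_\alpha\to\Sp^{m'+\theta}$ that collapses the complement of the interior of $\Delta_\alpha$.
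\item Let $M_\alpha=E_\alpha\#Q$, with the sum performed over the interior of $\Delta_\alpha$.
\end{enumerate}
\end{definition}

The projection $M_\alpha\to F_\alpha$ has a section over $F_\alpha\setminus\Delta_\alpha$. In particular $M_\alpha\to P$ has a section. Let $\iota\in H^m(F_\alpha;\Z)$ come from the Thom class of $\xi_\alpha$, and let $\iota'\in H^{m'}(E_\alpha;\Z)$ come from $\Sigma$. With any coefficients, the cohomology of $E_\alpha$ is free over that of $P$ on $1,\iota,\iota',\iota\iota'$. Rationally,
$$H^*(E_\alpha)=H^*(P)\otimes\Lambda(\iota,\iota'),\qquad H^*(M_\alpha)=H^*(E_\alpha)\oplus\Q u\oplus\Q u^2,$$
where $u\cdot H^+(E_\alpha)=0$ and $u^3$ is a non-zero multiple of $[P]\iota\iota'$.

Let $f\colon M_\beta\to M_\alpha$ be a map, and let $f_P$ be the composite $P\to M_\beta\to M_\alpha\to P$. We have $b<|u|<m'$ and $m'+b<m$, and $|u^2|$ is even. So $f^*$ restricts to $f_P^*$ on $H^*(P)$, and
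\begin{equation}\label{scalars}
f^*\iota=a\iota,\quad f^*\iota'=a'\iota',\quad f^*u=\delta u,\quad \deg f=aa'\deg f_P=\delta^3,
\end{equation}
for some integers $a,a',\delta$.

\begin{proposition}\label{congruences}
With this notation, the following hold.
\begin{enumerate}
\item\label{c1} $a'\equiv a\deg f_P\pmod\varpi$.
\item\label{c2} If $p_S$ does not divide $a$, then $|S_\alpha|\geq|S_\beta|$. If moreover $|S_\alpha|=|S_\beta|$, then the classes $f_P^*z$, $z\in T_{\alpha,S}$, are linearly independent.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $E_\beta^\circ$ be $E_\beta$ minus an open disc. It has the integral cohomology of $E_\beta$ in degrees below $N$. We work with the composite $f^\circ\colon E_\beta^\circ\subset M_\beta\to M_\alpha\to E_\alpha$.

(1) Lemma \ref{tie} gives $\kappa_\alpha\in K^1(E_\alpha)$ with $\ch\kappa_\alpha=\iota'+\lambda[P]\iota$. The restriction $K^1(E_\beta)\to K^1(E_\beta^\circ)$ is onto, because the Chern character shows that $K^0(E_\beta,E_\beta^\circ)=\Z$ injects into $K^0(E_\beta)$. So $(f^\circ)^*\kappa_\alpha-a'\kappa_\beta$ extends to a class in $K^1(E_\beta)$, whose Chern character is
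$$\epsilon\lambda[P]\iota,\qquad\text{where }\epsilon=a\deg f_P-a'.$$
By the Leray--Hirsch theorem this class is $y+y'\kappa_\beta$, with $y,y'\in K^*(F_\beta)$. The coefficient of $\iota'$ gives $\ch y'=0$, so $\ch y=\epsilon\lambda[P]\iota$.

Since $\xi_\beta$ is stably complex, $y=y_1+y_0\Theta$ with $y_i\in K^i(P)$, where $\Theta$ comes from the $K$-theory Thom class. Now $\ch\Theta$ is $\iota$ times an element of $H^*(P)$ with constant term $1$. Hence $\ch y_0=\epsilon\lambda[P]$. Finally, $(b/2)!\,\ch_{b/2}y_0$ is an integral polynomial in Chern classes. Thus $\epsilon\lambda(b/2)!$ is an integer, and $\varpi$ divides $\epsilon$.

(2) Put $p=p_S$. The Steenrod power $\mathcal P^1$ multiplies the mod $p$ Thom class of a complex bundle by the sum of the $(p-1)$-st powers of its Chern roots. A summand $\mathcal L_z^{\otimes p'}\oplus\mathcal L_z^\perp$ contributes $((p')^{p-1}-1)z^{p-1}$. This is $-z^{p-1}$ if $p'=p$, and zero for any other prime $p'$. Hence $\mathcal P^1\iota=-q_{\alpha,S}\,\iota$ in $H^*(E_\alpha;\F_p)$. Applying $(f^\circ)^*$ and dividing by $a$, we obtain
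$$\sum_{z\in T_{\alpha,S}}(f_P^*z)^{p-1}=\sum_{z\in T_{\beta,S}}z^{p-1}\qquad\text{in }H^*(P;\F_p).$$
As $p-1\leq l$, the monomials of degree $p-1$ in the base and fibre classes are linearly independent modulo $p$. So this is an identity of polynomials over $\F_p$.

Let $w\colon H^2(P;\Z)\to\F_p$ be a homomorphism that vanishes on the $f_P^*z$, $z\in T_{\alpha,S}$. Differentiating in the direction $w$ gives $\sum_{z\in T_{\beta,S}}w(z)z^{p-2}=0$. Since $p\geq3$, $w$ vanishes on $T_{\beta,S}$. Therefore the $f_P^*z$ span a space of dimension at least $|T_{\beta,S}|$ modulo $p$, and hence also over $\Q$. Both assertions follow.
\end{proof}

\begin{lemma}\label{nonzero}
A self-map $f$ of $M_\alpha$ of non-zero degree has $L(f)\neq0$.
\end{lemma}

\begin{proof}
By \eqref{scalars} and Theorem \ref{thm:Y}\eqref{Y3}, we have $\deg f_P=1$, $L(f_P)\geq2$ and $aa'=\delta^3\neq0$. Moreover
$$L(f)=L(f_P)(1-a)(1-a')+\delta+\delta^2.$$
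If $\delta>0$, then $(1-a)(1-a')\geq0$ and $L(f)>0$.

Let $\delta<0$. By symmetry we may assume $a>0>a'$. If $a\geq2$, the first term is less than $-|\delta|^3$, so $L(f)<0$. If $a=1$, then $L(f)=\delta+\delta^2$, which vanishes only if $a'=\delta=-1$. This is excluded by Proposition \ref{congruences}\eqref{c1}, as $\varpi\geq3$.
\end{proof}

We come to the statement from which both theorems of the introduction follow.

\begin{theorem}\label{thm:general}
Let $k\in\N^r$. The product $M_1^{k_1}\times\dots\times M_r^{k_r}$ fails to have the fixed point property if and only if $k\in U$ and $D$ has an integer zero.
\end{theorem}

\begin{proof}
Write the product as $X=\prod_{i\in I}X_i$, with $X_i=M_{\alpha(i)}$.

\smallskip
\emph{Suppose first that $k\notin U$, or that $D$ has no integer zero.} Let $f$ be a self-map of $X$. We show in three steps that $L(f)\neq0$. Let $f_{ij}$ be the composite $X_j\to X\xrightarrow{f}X\to X_i$, and let $a_{ij},a'_{ij},\delta_{ij}$ be its integers from \eqref{scalars}. The maps $\Ind f_{ij}^*$ are the blocks of $\Ind f^*$. We call the arrow $i\to j$ \emph{strong} if $\deg f_{ij}\neq0$, and \emph{weak} otherwise. Cycles of arrows may have length one.

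\smallskip
\emph{Step 1: removing the strong cycles.} Let $i\to j$ be strong and let $j'\neq j$. We claim that $\Ind f_{ij'}^*=0$. Take a homogeneous indecomposable $w\in H^+(E_{\alpha(i)})$. Let $u_j,w_j$ be the images of $u,w$ in $\Ind H^*(X_j)$, and likewise for $j'$. The relation $uw=0$ gives
$$u_j\otimes w_{j'}+w_j\otimes u_{j'}=0.$$
The map $f_{ij}^*$ is injective by Poincar\'e duality, hence bijective, so $u_j$ and $w_j$ are linearly independent. Thus $u_{j'}=w_{j'}=0$, which proves the claim.

Let $I_0$ be the set of indices that lie on a cycle of strong arrows. By the claim, $\gr f^*$ permutes the tensor factors $\gr H^*(X_i)$, $i\in I_0$. By Lemmas \ref{traces} and \ref{nonzero}, $L(f)$ is a non-zero multiple of $L(f')$. Here $f'$ is the self-map of $\prod_{i\notin I_0}X_i$ obtained by restricting and projecting $f$. Our assumption on $k$ and $D$ passes to this smaller product, and the empty product is a point. So we may assume that every cycle contains a weak arrow.

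\smallskip
\emph{Step 2: a formula for $L(f)$.} The matrix $(\delta_{ij})$ is now nilpotent. The top class $[P]\iota\iota'$ lies in $H^+(E_\alpha)^3$, and $u^4=0$. It follows that $\gr H^*(E_\alpha)\to\gr H^*(M_\alpha)$ is injective. Hence
$$\bigotimes_{i\in I}\gr H^*(E_{\alpha(i)})=\gr H^*(P^I)\otimes\Lambda(\iota_i\mid i\in I)\otimes\Lambda(\iota_i'\mid i\in I)$$
is a subalgebra of $\gr H^*(X)$. For degree reasons, $\gr f^*$ preserves each of these three tensor factors, and it preserves the span of the classes $u$. So the subalgebra contains the image of a power of $\gr f^*$. Let $g$ be the composite $P^I\to X\xrightarrow{f}X\to P^I$, and put $A=(a_{ij})$ and $A'=(a'_{ij})$. We obtain
$$L(f)=L(g)\det(1-A)\det(1-A').$$
By Theorem \ref{thm:Y}\eqref{Y3}, $L(g)\neq0$.

\smallskip
\emph{Step 3: choosing a prime.} It suffices to find $S\in\mathcal S$ such that $A$ and $A'$ are nilpotent modulo $p_S$. For a weak arrow, \eqref{scalars} and Proposition \ref{congruences}\eqref{c1} give
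\begin{equation}\label{weak}
a'_{ij}\equiv a_{ij}\deg(f_{ij})_P\equiv0\pmod\varpi.
\end{equation}
As every cycle contains a weak arrow, $A'$ is nilpotent modulo every $p_S$.

Let $J$ be the set of those $i$ for which some $(f_{ij})_P$ permutes the base classes and has degree zero. For $i\in J$ that index $j$ is unique, by Theorem \ref{thm:Y}\eqref{Y1} applied to $g$. By Theorem \ref{thm:Y}\eqref{Y4}, we can choose $\gamma(i)$ such that $(f_{ij})_P$ collapses $v_{\gamma(i)}$. Put
$$S_\alpha=\{\gamma(i)\mid i\in J,\ \alpha(i)=\alpha\}.$$
Then $|S_\alpha|\leq k_\alpha$, and $J$ is empty if $D$ has no integer zero. Under either of our assumptions, $S\in\mathcal S$.

Suppose that along some cycle no $a_{ij}$ is divisible by $p_S$. By Proposition \ref{congruences}\eqref{c2}, the number $|S_{\alpha(i)}|$ does not increase along the cycle, so it is constant. Take a weak arrow $i\to j$ of the cycle. By the same proposition, $(f_{ij})_P^*$ is injective on the span of $T_{\alpha(i),S}$. By Theorem \ref{thm:Y}\eqref{Y1}, it therefore permutes the base classes. The degree of $(f_{ij})_P$ is $0$ or $1$, and \eqref{weak} shows that it is $0$. So $i\in J$, and $(f_{ij})_P$ collapses the class $v_{\gamma(i)}\in T_{\alpha(i),S}$. This contradicts injectivity. Hence $A$ is nilpotent modulo $p_S$, and $L(f)\neq0$.

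\smallskip
\emph{Suppose now that $k\in U$ and that $D$ has an integer zero.} We construct a self-map of $X$ with Lefschetz number zero. By Wecken's theorem it is homotopic to a map without fixed points. We may assume that $k$ is minimal in $U$. Then there is a function $\gamma\colon I\to\{1,\dots,n\}$ that is injective on each set $\{i\mid\alpha(i)=\alpha\}$.

For each $S\in\mathcal S$ we can choose $i=i(S)$ with $\gamma(i)\notin S_{\alpha(i)}$. Otherwise $|S_\alpha|\geq k_\alpha$ for all $\alpha$, against the definition of $\mathcal S$. Let $\mu_S$ be the power of $p_S$ given by Lemma \ref{local}, and put
$$\mu=\prod_S\mu_S^2,\qquad \nu_i=\prod_{i(S)=i}\mu_S^2,\qquad w_i=\mu/\nu_i.$$
The integers $w_i$ have greatest common divisor $1$, and $w_i$ is prime to $2\nu_i$.

Let $g_i\colon P\to P$ be the identity on all factors but the $\gamma(i)$-th. On that factor it is the projection $Y\to B$ followed by a section. If $i(S)=i$, then $g_i^*$ fixes $T_{\alpha(i),S}$ pointwise. So $g_i^*\xi_{\alpha(i),S}$ is stably isomorphic to $\xi_{\alpha(i),S}$, and hence isomorphic to it, as the rank exceeds $b$.

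Let $Z=\prod_iF_{\alpha(i)}$. Since $m>nrb\geq\dim P^I$, the group $H^m(Z;\Z)$ is free on the classes $\iota_j$, $j\in I$. Consider the maps $Z\to F_{\alpha(i)}$ that cover the composite $Z\to F_{\alpha(i)}\to P\xrightarrow{g_i}P$. Let $\Gamma_i\subset H^m(Z;\Z)$ be the set of pullbacks of $\iota$ under these maps. It has three properties.
\begin{itemize}
\item $\Gamma_i$ contains $\Z w_i\iota_i$. To see this, take the fibrewise smash product of the isomorphisms above for $i(S)=i$, of the composites of the two maps of Lemma \ref{local} for $i(S)\neq i$, and of a map of arbitrary degree on the trivial summand.
\item $\Gamma_i$ contains $\Z\mu\iota_j$ for every $j$. Indeed, Lemma \ref{local} gives maps $F_{\alpha(j)}\to\Sp^m$ and $P\times\Sp^m\to F_{\alpha(i)}$, each of degree $\prod_S\mu_S$ on the fibres. Any self-map of $\Sp^m$ can be inserted between them.
\item If $x,y\in\Gamma_i$, then $2x-y\in\Gamma_i$. The reflection $(\sigma,\tau)\mapsto\tau-2\langle\sigma,\tau\rangle\sigma$ is defined fibrewise on any unit sphere bundle, and it has bidegree $(2,-1)$ because $m$ is odd.
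\end{itemize}
It follows that $\Gamma_i\supset\Z w_i\iota_i+2\mu H^m(Z;\Z)$.

Choose $a_i\equiv0\pmod{w_i}$ with $a_i\equiv1\pmod{2\nu_i}$. Then $2\mu$ divides $(1-a_i)w_i$, so there are integers $b_{ij}$ with $2\mu\sum_jb_{ij}w_j=(1-a_i)w_i$. We obtain a self-map $\phi$ of $Z$, covering $\prod g_i$, with
$$\phi^*\iota_i=a_i\iota_i+2\mu\sum_jb_{ij}\iota_j.$$
The matrix $A$ of these coefficients fixes the vector $(w_i)$. Hence
$$L(\phi)=L\big(\textstyle\prod g_i\big)\det(1-A)=0.$$

No $g_i$ is surjective, so no component of $\phi$ is surjective. After isotopies of the $F_{\alpha(i)}$, the $i$-th component of $\phi$ misses $\Delta_{\alpha(i)}$. Then $\phi=\pi\tilde\phi$ for some $\tilde\phi\colon Z\to X$, where $\pi\colon X\to Z$ is the projection. The self-map $\tilde\phi\pi$ of $X$ has $L(\tilde\phi\pi)=L(\pi\tilde\phi)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{patterns}]
A point has the fixed point property, and the property passes to retracts, in particular to factors. So (1) implies (2). For the converse, apply Theorem \ref{thm:general} with $D=t_1-1$.
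\end{proof}

\begin{example}
Let $U=\{k\mid k_\alpha\geq1\text{ for all }\alpha\}$. We obtain $r$ manifolds whose product lacks the fixed point property, although every product of powers of any $r-1$ of them has it.
\end{example}

\section{Hilbert's tenth problem as a fixed point problem}\label{decision}

Theorem \ref{thm:general} translates the solvability of $D$ into a statement about fixed points. It remains to check that the translation can be carried out by an algorithm. We prove the following statement, whose case $k=1$ is Theorem \ref{main}.

\begin{theorem}\label{thm:decision}
For each $k\geq1$ there is an integer $N$ with the following property. No algorithm decides whether $M^k$ has the fixed point property, given a finite simplicial complex homeomorphic to an $N$-manifold $M$ for which $M^{k-1}$ has it.
\end{theorem}

\begin{proof}
By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Mat}, there is an integer polynomial $D(x;t)$ such that no algorithm decides, given $x\in\N$, whether $D_x=D(x;\cdot)$ has an integer zero. We may discard the inputs with $D_x(0)=0$. Take $r=1$ and $U=\{k,k+1,\dots\}$, and let $M(x)$ be the manifold of Definition \ref{defM} for $D_x$. By Theorem \ref{thm:general}, $M(x)^{k-1}$ has the fixed point property, and $M(x)^k$ has it if and only if $D_x$ has no integer zero. So it suffices to compute a triangulation of $M(x)$ from $x$.

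The degree of $D_x$ and its number of variables are bounded. Hence the integers $s,l,n,p_S,b,\theta,m',N$, the manifolds $R$ and $Q$, the map $B\to C$ and the bundle $\Sigma$ can be chosen independently of $x$. We fix semi-algebraic models of them over the real algebraic numbers. We also fix semi-algebraic triangulations of $C$ and of the Grassmannian of $\rho$-planes in $\mathbb C^{2\rho}$, with cocycles representing the $e_i$ and the Chern classes. These are finitely many data, so no effective form of the theorem of Barge and Sullivan is needed.

Given $x$, compute the classes $\eta_i$ in the proof of Lemma \ref{bundle}. Then run through the simplicial maps from the iterated barycentric subdivisions of $C$ to the Grassmannian. Stop at one whose Chern classes are $\nu\eta_i$, where $\nu$ is a positive integer and $\nu/\nu_0$ is not a seventh power. The search ends by that lemma and simplicial approximation. It describes $W$ by a semi-algebraic family of orthogonal projections.

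For bundles described in this way, pullbacks, duals, sums, tensor products, complements, projective bundles and sphere bundles are given by explicit semi-algebraic formulas. Compact semi-algebraic sets can be triangulated effectively, compatibly with given subsets \cite[\S5.7]{BPR}. So we can triangulate $F_1$, take for $\Delta_1$ a small simplex in the interior of a top simplex, and then form and triangulate $E_1$. The connected sum with $Q$ is formed in the same way along small simplices. These discs are locally flat, so the result is homeomorphic to the smooth construction. The choices of orientation are harmless, since they only change the sign of $\lambda$ or the orientation of $Q$.
\end{proof}

\begin{corollary}
If ZFC is consistent, there is a triangulated manifold that has the fixed point property but for which ZFC does not prove it.
\end{corollary}

\begin{proof}
A self-map of a finite complex without fixed points can be approximated by a simplicial map between iterated barycentric subdivisions that also has none. The latter condition is a finite linear check. So failure of the property always has a finite certificate, which ZFC can verify. If ZFC proved the property for every triangulated $M(x)$ that has it, a simultaneous search for proofs and certificates would contradict the case $k=1$ of the proof above.
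\end{proof}

\section{Lemmas about traces and sphere bundles}\label{lemmas}

This section contains the three auxiliary results used in the proofs of Theorems \ref{thm:Y} and \ref{thm:general}.

\begin{lemma}\label{traces}
Let $\varphi$ be an endomorphism of a finite-dimensional connected graded commutative algebra $A$.
\begin{enumerate}
\item If an invariant graded subspace $A'$ contains the image of a power of $\varphi$, then $L(\varphi)=L(\varphi|_{A'})$.
\item If $A$ is free over an invariant graded subalgebra $A'$, then $L(\varphi)=L(\varphi|_{A'})L(\bar\varphi)$, where $\bar\varphi$ is the map induced on $A/(A')^+A$.
\item Let $A=\bigotimes_iA_i$. Suppose that for each $i$, either $\varphi(A_i^+)=0$ or $\varphi(A_i)$ lies in a single factor $A_{\tau(i)}$. Then $L(\varphi)$ is the product, over the cycles of the partial map $\tau$, of the numbers $L(\varphi^c|_{A_i})$. Here $c$ is the length of the cycle and $i$ is any of its elements.
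\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the map induced on $A/A'$ is nilpotent. For (2), filter $A$ by the invariant ideals $(A')^{\geq j}A$. The quotients are $(A')^j\otimes A/(A')^+A$, and $\varphi$ acts on them as $\varphi|_{A'}\otimes\bar\varphi$.

For (3), part (1) lets us discard the factors that do not lie on a cycle. What remains is a tensor product over the cycles. On each cycle, the graded trace of a cyclic permutation of tensor factors composed with linear maps equals the graded trace of the composite of those maps.
\end{proof}

For a vector bundle $\xi$, we write $\Sp^\xi$ for its fibrewise one-point compactification.

\begin{lemma}\label{local}
For each $S\in\mathcal S$ there is a power $\mu_S$ of $p_S$ with the following property. For every $\alpha$, if $\xi=\xi_{\alpha,S}$ has real rank $d$, there are fibrewise pointed maps $P\times\Sp^d\to\Sp^\xi$ and $\Sp^\xi\to P\times\Sp^d$ over $P$, both of degree $\mu_S$ on the fibres.
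\end{lemma}

\begin{proof}
Put $p=p_S$. The $p$-th power maps $\mathcal L_z\to\mathcal L_z^{\otimes p}$ and the identities of the $\mathcal L_z^\perp$ give a map $P\times\Sp^d\to\Sp^\xi$ whose degree on the fibres is a power of $p$. By the Thom isomorphism, the induced map $P_+\wedge\Sp^d\to\operatorname{Th}(\xi)$ is an isomorphism on cohomology with coefficients in $\Z[1/p]$. So the stable cohomotopy groups of its cofibre are finite $p$-groups.

Hence a $p$-power multiple of the projection $P_+\wedge\Sp^d\to\Sp^d$ factors stably through $\operatorname{Th}(\xi)$. Since $\dim\operatorname{Th}(\xi)=b+d\leq2d-2$, Freudenthal's theorem gives an actual map $\operatorname{Th}(\xi)\to\Sp^d$. Its degree on the fibres is a power of $p$, and it defines the second map. Composing with self-maps of $\Sp^d$ makes the two degrees equal and independent of $\alpha$.
\end{proof}

\begin{lemma}\label{tie}
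Let $c$ be a positive integer. There are arbitrarily large multiples $\theta$ of $4$ with the following property. For every odd $m'>\theta$ there are a linear sphere bundle $\Sp^{m'}\to\Sigma\to\Sp^{m'+\theta}$ and a class $\kappa\in K^1(\Sigma)$, restricting to a generator on the fibre, such that
$$\ch\kappa=\iota'+\lambda\,[\Sp^{m'+\theta}].$$
Here $\iota'$ generates $H^{m'}(\Sigma;\Z)$, and the denominator of $\lambda\in\Q$ is divisible by $c$.
\end{lemma}

\begin{proof}
We use two results of Adams \cite[II, \S2 and IV, \S7]{Adams}. First, the complex $e$-invariant of a generator of the image of $J$ in $\pi^s_{4j-1}$ is an element of $\Q/\Z$ whose order is the denominator of $B_{2j}/4j$ or half of it, where $B_{2j}$ is the Bernoulli number. Second, any given integer divides this denominator for infinitely many $j$. So for arbitrarily large $\theta=4j$, there is $\zeta\in\pi^s_{\theta-1}=\pi_{m'+\theta-1}(\Sp^{m'})$ such that the $e$-invariant of $2\zeta$ has order divisible by $c$.

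Send $\sigma\in\Sp^{m'}$ to the reflection in $\sigma^\perp$ composed with a fixed reflection. This defines a map $\Sp^{m'}\to SO(m'+1)$ whose composite with evaluation at a point has degree $2$. Let $\Sigma$ be the bundle whose clutching function is this map precomposed with $\zeta$. Then $\Sigma$ has the homotopy type of the mapping cone of $\pm2\zeta$ with one further cell, of even dimension $2m'+\theta$.

By the definition of the $e$-invariant, a class $\kappa$ with the required properties exists on the mapping cone. It extends over the top cell, because the group $K^0=\Z$ of that cell injects into $K^0(\Sigma)$.
\end{proof}

\end{document}
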